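\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\bP}{\bar{\Phi}}
\newcommand{\bX}{\bar{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Classification by Least Fisher Information:\\
Exact Minimax Error for Arbitrary Sets of Contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-class Gaussian classification with known covariance, $n$ training samples and any number $p$ of features. The contrast between the class means is known only to lie in a set $\Theta$. Sharp results for this problem have been obtained one model at a time, the best known being the phase diagram of Donoho and Jin for rare and weak features.

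We determine the minimax misclassification rate for every $\Theta$. It is $\Phi(-s)$, where $ns^2$ is the least Fisher information, relative to pure noise, that the training $Z$-scores can have under a prior on $\Theta$. The formula holds up to a factor $1+o(1)$ in the sample size, with error bounds that depend on neither $p$ nor $\Theta$. It gives the limiting error when $s$ is bounded and the error exponent when $s$ is large. A linear classifier attains it. In fact, the whole risk function of any classifier can be reproduced to within $1/k$ by a linear classifier that is given $k$ more samples.

We also explain why classification boundaries keep turning out to be detection boundaries. Every test of ``no contrast'' is a one-sided $z$-test along a data-dependent direction, and that direction is a classifier. As a result, in every such model the phase diagram for classification is the phase diagram for detection at significance levels exponentially small in $n$.

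As applications we find the exact minimax error for rare and weak features, and a tuning-free classifier that attains the optimal phase diagram under dense precision matrices of moderate norm.
\end{abstract}

\begin{quote}\small
{\bf Keywords}: Fisher information, Fisher's separation, Higher Criticism, linear classification, minimax risk, phase diagram, rare/weak model, reverse hypercontractivity.

{\bf AMS subject classifications}: Primary 62H30, 62C20. Secondary 62H15, 60E15.
\end{quote}

\section{Introduction}

A study that records thousands of features on a few dozen subjects cannot hope to estimate the difference between two groups accurately. It may still be able to classify the next subject. Whether it can depends on what is known about that difference: it may involve few features, or vary smoothly, or have low rank, or follow a network.

Each such assumption has needed its own theory, with its own classifier and its own lower bound. The outcome is usually a rate of convergence, or a curve separating success from failure. The investigator's question is more direct. Given what I know, what is the smallest error that $n$ subjects can deliver? This article answers that question in the normal model with known covariance, whatever the prior knowledge may be.

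\subsection{Multivariate normal classification}

We observe labelled samples $(Y_i,X_i)$, $i=1,\dots,n$, with $Y_i=\pm1$ and $X_i\sim N(Y_i\mu,\Sigma)$ in $\R^p$. We must predict the label $Y$ of a new vector $X\sim N(Y\mu,\Sigma)$, the two labels being equally likely. The covariance is known and nonsingular, so after a linear change of coordinates we may take $\Sigma=I_p$. We do so until Section \ref{sec-dense}. The training data are summarized by
\[
\bX_n=\frac1n\sum_{i=1}^nY_iX_i,\qquad Z=\sqrt n\,\bX_n\sim N(\theta,I_p),\qquad \theta=\sqrt n\,\mu .
\]
Prior knowledge is a set $\Theta\subset\R^p$ containing the {\it contrast} $\mu$. We assume nothing about $\Theta$, and nothing about the size of $p$.

\subsection{Rare and weak features}

Donoho and Jin \cite{DJ08,DJ09} studied the case where a fraction $\eps=p^{-\beta}$ of the coordinates of $\theta$ equal $\tau=\sqrt{2r\log p}$ and the rest vanish. They considered linear classifiers that threshold the $Z$-scores, with the threshold set by Higher Criticism (HC). For $n$ polylogarithmic in $p$, an idealized analysis showed that such rules succeed exactly when $r>\rho^*(\beta)$, where
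\[
\rho^*(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}
\]
Jin \cite{Jin09} and Ingster, Pouet and Tsybakov \cite{IPT} proved that no other classifier does better. For $n=p^{\vartheta}$ the boundary becomes $r=(1-\vartheta)\rho^*(\beta/(1-\vartheta))$ \cite{IPT,FJY}.

The curve $\rho^*$ was already known as the boundary for {\it detecting} that $\mu\ne0$ \cite{Ing97,DJ04}, and HC was invented as a test for that problem. The agreement was found by computing both boundaries and comparing them.

\subsection{Three questions}

These findings raise questions that reach beyond sparsity.
\begin{itemize}
\item What is the best possible error, as a number, for a general $\Theta$?
\item When $\mu$ is unknown, the optimal rule is not linear in $X$. Is anything lost by using linear rules?
\item Why should classification and detection have the same boundary?
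\end{itemize}

Our main result, Theorem \ref{thm-formula}, answers the first. The minimax error is asymptotically $\Phi(-s(n))$, where
\[
s(n)^2=\inf_{\pi}\,E\,\big\|E[\mu\mid \bX_n]\big\|^2
\]
and $\pi$ runs over priors on $\Theta$. The only asymptotic requirement is $n\to\infty$. Theorem \ref{thm-linear} answers the second: the advantage of a nonlinear rule can be bought back with a few more training samples. Theorems \ref{thm-test} and \ref{thm-phase} answer the third. The resulting dictionary is shown below; each row holds up to a small relative change in $n$.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Least information & Minimax error & Detection at level $e^{-cn}$\\
\hline
$s(n)\to0$ & tends to $1/2$ & powerless for every $c>0$\\
$s(n)\to\infty$ & tends to $0$ & full power for some $c\to\infty$\\
\hline
\end{tabular}
\end{center}

Section \ref{sec-sep} defines the quantities involved. Section \ref{sec-main} states the formula and the theorem on linear rules, and Section \ref{sec-proofs} proves them. Section \ref{sec-detect} treats detection. Section \ref{sec-RW} returns to rare and weak features. Section \ref{sec-disc} discusses limitations, earlier work and the origin of our tools.

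\section{Sep functional and least Fisher information}\label{sec-sep}

Throughout, $W$ denotes a standard normal vector or scalar, independent of everything else. We write $\phi$ and $\Phi$ for the normal density and distribution function, $\bP=1-\Phi$, and $\|\cdot\|$ for the Euclidean norm.

\subsection{Classifiers and their errors}

A {\it classifier} $\psi$ assigns to the training data and a test vector the probability of predicting $+1$. Its misclassification rate $\Err(\psi,\mu)$ is averaged over both training and test data. A classifier is {\it linear} if it predicts $\sgn(\ip wX+\zeta)$, where the weights $w$ and the intercept $\zeta$ are fixed at training time.

A weight vector $w$ has Fisher separation $\mathrm{Sep}=2\ip w\mu/\|w\|$, and with $\zeta=0$ its error is $\bP(\mathrm{Sep}/2)$. Our weights will satisfy $\|w\|\le1$. It is convenient to draw $\zeta\sim N(0,1-\|w\|^2)$, and we call the result {\it the linear rule with weights $w$}. Its error is
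\begin{equation}\label{eq-linerr}
\Err(w,\mu)=E\,\bP(\ip w\mu).
\end{equation}
When $\ip w\mu>0$, dropping the intercept can only help.

\begin{definition} {\bf Minimax error.}
For nonempty $\Theta\subset\R^p$, let
\[
R(n)=\inf_\psi\sup_{\mu\in\Theta}\Err(\psi,\mu),
\]
the infimum being over all classifiers trained on $n$ samples. Define $S(n)\ge0$ by $R(n)=\bP(S(n))$.
\end{definition}

\subsection{Least Fisher information}

\begin{definition} {\bf Least information.}
For a finitely supported prior $\pi$, let $s_\pi(n)^2=E\|E[\mu\mid\bX_n]\|^2$. Let $s(n)$ be the infimum of $s_\pi(n)$ over such priors on $\Theta$.
\end{definition}

Both $s(n)$ and $S(n)$ are nondecreasing in $n$. If $f$ is the density of $Z$ with respect to $N(0,I_p)$, then $E[\theta\mid Z]=\nabla\log f(Z)$. Hence
\[
n\,s_\pi(n)^2=E\,\frac{\|\nabla f(W)\|^2}{f(W)},
\]
the Fisher information of $Z$ relative to pure noise. This is convex in $\pi$, and minimizing it has a simple dual. For an estimator $g$ of $\mu$, put
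\[
\Gain(g,\mu)=\|\mu\|^2-E_\mu\|g-\mu\|^2=E_\mu\big[2\ip g\mu-\|g\|^2\big].
\]
This is the improvement of $g$ over the estimate $0$. The posterior mean minimizes squared error, so every $g$ based on $n$ samples obeys
\begin{equation}\label{eq-weak}
\Gain(g,\pi):=\int\Gain(g,\mu)\,d\pi(\mu)\le s_\pi(n)^2,
\end{equation}
with equality for the posterior mean.

\begin{lemma}\label{lem-dual}
$s(n)^2=\max_g\inf_{\mu\in\Theta}\Gain(g,\mu)$, where $g$ runs over functions of $\bX_n$.
\end{lemma}

\noindent{\bf Proof.}
By (\ref{eq-weak}) it suffices to find $g$ whose gain is at least $s(n)^2$ throughout $\Theta$. Let $F\subset\Theta$ be finite, and let $\pi$ minimize the continuous function $s_\pi^2$ over priors on $F$. For $\mu\in F$, let $g_t$ be the posterior mean under $\pi_t=(1-t)\pi+t\delta_\mu$. Then
\[
s_\pi^2\le s_{\pi_t}^2=(1-t)\Gain(g_t,\pi)+t\,\Gain(g_t,\mu)\le(1-t)s_\pi^2+t\,\Gain(g_t,\mu).
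\]
So $\Gain(g_t,\mu)\ge s_\pi^2$ for $t>0$. As $t\to0$, $g_t\to g_0$ pointwise and boundedly. Thus $\Gain(g_0,\mu)\ge s(n)^2$ for all $\mu\in F$.

Now fix $\mu_0\in\Theta$ and work in $L^2$ of the law of $\bX_n$ under $\mu_0$. The sets $\{g:\Gain(g,\mu)\ge s(n)^2\}$ are convex. They are closed by Fatou's lemma, since all the laws involved are equivalent, and the set with $\mu=\mu_0$ is bounded. Every finite family of them has a common point. By weak compactness, so does the whole family. \qed

\section{Behavior of the minimax error}\label{sec-main}

\begin{theorem}\label{thm-formula} {\bf Formula for the Minimax Error.}
For every $p$, every nonempty $\Theta\subset\R^p$ and all integers $2\le k\le n$,
\begin{align}
S(n+2k)&\ \ge\ s(n)-\frac{9\sqrt n}{k}\,\big(1+s(n)\big),\label{eq-ach}\\
S(n)&\ \le\ \Big(1+\frac1k\Big)s(n+2k)+\frac3{\sqrt k}.\label{eq-conv}
\end{align}
The bound (\ref{eq-ach}) is attained by a linear classifier.
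\end{theorem}

Let $n\to\infty$ and $\sqrt n\ll k\ll n$, with $p$ and $\Theta$ varying arbitrarily. The theorem then says that
\[
(1-o(1))\,s(n-2k)-o(1)\ \le\ S(n)\ \le\ (1+o(1))\,s(n+2k)+o(1).
\]
For most sample sizes the shift in $n$ can be removed.

\begin{corollary}\label{cor-avg}
There is an absolute constant $C$ such that, for all $p$, $\Theta$ and $N$,
\[
\frac1N\sum_{n=N+1}^{2N}\big|R(n)-\bP(s(n))\big|\le CN^{-1/4}.
\]
\end{corollary}

The next theorem compares classifiers at each individual contrast.

\begin{theorem}\label{thm-linear} {\bf Linear Rules Suffice.}
Let $\psi$ be any classifier trained on $n\ge0$ samples, and let $k\ge2$. There is a linear rule, with weights $w$ trained on $n+k$ samples, such that
\[
\sup_{\mu\in\R^p}\big|\Err(w,\mu)-\Err(\psi,\mu)\big|\le\frac1k .
\]
\end{theorem}

We note some consequences.
\begin{itemize}
\item {\it Errors and exponents.} Suppose $s(n\pm2k)\sim s(n)$, with $k$ as above. If $s(n)\to s<\infty$, then $R(n)\to\bP(s)$. If $s(n)\to\infty$, then $\log R(n)\sim-s(n)^2/2$.
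\item {\it Classification from estimation.} If all contrasts in $\Theta$ have length $\rho$, Lemma \ref{lem-dual} gives
\[
s(n)^2=\rho^2-\inf_g\sup_{\mu\in\Theta}E_\mu\|g-\mu\|^2 .
\]
The minimax misclassification rate is then a function of the minimax mean squared error.
\item {\it Certificates.} Any one prior bounds $s(n)$ from above, and any one estimator bounds it from below. Neither calculation involves a test vector or the distribution of a classifier's score.
\item {\it The shift in $n$.} The order $\sqrt n/k$ of the error term in (\ref{eq-ach}) cannot be improved; see Section \ref{sec-sharp}.
\end{itemize}

\section{Construction of the linear classifiers}\label{sec-proofs}

Both theorems are proved by building a Lipschitz statistic and then reading off weights from it. We often use the Gaussian Poincar\'e inequality: a 1-Lipschitz function of $W$ has variance at most 1.

\subsection{Weights from a Lipschitz statistic}\label{sec-path}

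Given $Z\sim N(\theta,I_p)$, let $B_t$, $0\le t\le1$, be $tZ$ plus an independent standard Brownian bridge in $\R^p$. This path is generated without knowledge of $\theta$. It satisfies $B_1=Z$ and $B_t=t\theta+W_t$, where $(W_t)$ is a standard Brownian motion.

\begin{lemma}\label{lem-lip}
Let $T:\R^p\to\R$ be 1-Lipschitz, and put
\[
w_T(z)=\int_0^1E\,\nabla T\big(tz+\sqrt{1-t^2}\,W\big)\,dt .
\]
Then $\|w_T\|\le1$ and, for every $\theta$,
\begin{equation}\label{eq-lip}
T(Z)-E\,T(W)=\ip{w_T(Z)}\theta+D,
\end{equation}
where $ED=0$, $ED^2\le1$ and $Ee^{\lambda D}\le e^{\lambda^2/2}$ for all real $\lambda$.
\end{lemma}

\noindent{\bf Proof.}
Let $H(t,x)=E\,T(x+\sqrt{1-t}\,W)$ and $u_t=\nabla H(t,B_t)$, so that $\|u_t\|\le1$. Since $\partial_tH+\frac12\Delta H=0$, It\^o's formula gives
\[
T(Z)-E\,T(W)=\Big\langle\int_0^1u_t\,dt,\ \theta\Big\rangle+M,\qquad M=\int_0^1\ip{u_t}{dW_t}.
\]
The quadratic variation of the last integral is at most 1, so $M$ has the three properties claimed for $D$. Given $Z$, the vector $B_t+\sqrt{1-t}\,W$ has law $N(tZ,(1-t^2)I_p)$. Conditioning on $Z$ therefore gives (\ref{eq-lip}) with $D=E[M\mid Z]$, which inherits these properties by Jensen's inequality. \qed

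We will use the lemma in the following scaling. Let $F$ be 1-Lipschitz and let $\bX'\sim N(\mu,I_p/k)$ be the mean of $k$ fresh samples. Taking $T(z)=\sqrt kF(z/\sqrt k)$ gives weights $w=w_T(\sqrt k\bX')$ with
\begin{equation}\label{eq-scaled}
F(\bX')-E\,F(W/\sqrt k)=\ip w\mu+D/\sqrt k .
\end{equation}

\subsection{Proof of Theorem \ref{thm-linear}}\label{sec-lin}

Condition on the first $n$ samples, so that $\psi$ is a function of the test vector alone. Put $\tilde\psi(x)=\frac12[\psi(x)+1-\psi(-x)]$. The conditional accuracy of $\psi$ is $E\tilde\psi(\mu+W)$. With $\sigma^2=1-1/k$, define
\[
F(x)=\sigma\,\Phi^{-1}\big(E\,\tilde\psi(x+\sigma W)\big).
\]
Since $\tilde\psi(-x)=1-\tilde\psi(x)$, the function $F$ is finite and odd. It is also 1-Lipschitz. Indeed, regard $\tilde\psi$ as a test of $N(x,\sigma^2I_p)$ against $N(x',\sigma^2I_p)$. By the Neyman--Pearson lemma, $\Phi^{-1}$ of its power exceeds $\Phi^{-1}$ of its size by at most $\|x-x'\|/\sigma$.

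Let $\bX'$ be the mean of the $k$ extra samples, and let $w$ be the weights in (\ref{eq-scaled}). Put $V=F(\bX')$ and $b=\ip w\mu$. Now $\bX'+\sigma W\sim N(\mu,I_p)$ and $F$ is odd, so
\begin{equation}\label{eq-V}
\mbox{conditional error of }\psi=E\,\bP(V/\sigma),\qquad V=b+D/\sqrt k .
\end{equation}
Thus $V$ and $b$ have a common mean $m$. We have $\mathrm{Var}\,V\le1/k$, and therefore $\mathrm{Var}\,b\le4/k$.

Recall that $\sup_x|x\phi(x)|=\phi(1)<1/4$. A second-order Taylor expansion about $m$ gives
\[
|E\bP(V)-E\bP(b)|\le\frac{\phi(1)}2\Big(\frac1k+\frac4k\Big).
\]
Also $|\bP(x/\sigma)-\bP(x)|\le\phi(1)\log(1/\sigma)\le\phi(1)(\log2)/k$ for all $x$. The two bounds add to less than $1/k$. Averaging over the first $n$ samples and using (\ref{eq-linerr}) completes the proof. \qed

\subsection{No classifier does better}

The following lemma gives (\ref{eq-conv}) on taking the infimum of $s_\pi(n+2k)$ over $\pi$.

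\begin{lemma}\label{lem-lower}
For every finitely supported prior $\pi$, every classifier $\psi$ trained on $n$ samples, and every $k\ge2$,
\[
\int\Err(\psi,\mu)\,d\pi(\mu)\ \ge\ \bP\Big(\Big(1+\frac1k\Big)s_\pi(n+2k)+\frac3{\sqrt k}\Big).
\]
\end{lemma}

\noindent{\bf Proof.}
Keep the notation of Section \ref{sec-lin}, but let expectations also run over the first $n$ samples and over $\mu\sim\pi$. By (\ref{eq-V}) and the convexity of $\bP$ on $[0,\infty)$, the left side is at least $\bP(E|V|/\sigma)$. Moreover $E|V|\le(Eb^2)^{1/2}+k^{-1/2}$.

Let $\bX''$ be the mean of a further $k$ samples, and consider the estimator $g=\ip w{\bX''}\,w$. Since $\|w\|\le1$, we have $E\ip g\mu=Eb^2$ and $E\|g\|^2\le Eb^2+1/k$. By (\ref{eq-weak}),
\[
Eb^2-1/k\le\Gain(g,\pi)\le s_\pi(n+2k)^2 .
\]
Hence $E|V|\le s_\pi(n+2k)+2/\sqrt k$. Finally, $1/\sigma\le1+1/k\le3/2$. \qed

\subsection{A linear classifier attains the formula}

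Lemma \ref{lem-dual} supplies a direction whose separation is large in mean square. That is not enough, since the mean square might come from rare training sets on which the separation is huge. We therefore perturb the data, generate many candidate directions, and let fresh samples weight them. The following theorem of Borell \cite{Borell} shows that good candidates are almost always present.

\begin{lemma}\label{lem-borell} {\bf Reverse Hypercontractivity.}
Let $f$ be a positive function on $\R^p$, and put $f_\varrho(x)=E\,f(\varrho x+\sqrt{1-\varrho^2}\,W)$. Suppose $q<q'<1$ are nonzero and $\varrho^2=(1-q')/(1-q)$. Then
\[
\big(E\,f_\varrho(W)^q\big)^{1/q}\ \ge\ \big(E\,f(W)^{q'}\big)^{1/q'} .
\]
\end{lemma}

\noindent{\bf Proof of (\ref{eq-ach}).}
Put
\[
s=s(n),\qquad\delta=\sqrt n/k,\qquad\lambda=1+s,\qquad\gamma=\lambda\sqrt n,\qquad x=s-9\delta\lambda .
\]
If $x\le0$, take $w=0$. So assume $x>0$. Then $s>9\delta$ and $k>9\sqrt n$.

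\medskip\noindent{\it Step 1: a direction.}
Let $g$ be the maximizer in Lemma \ref{lem-dual}, and put $v=g/\|g\|$, with $v=0$ where $g=0$. Fix $\mu\in\Theta$ and write $b=\ip{v(\bX_n)}\mu$. Since $2\ip g\mu-\|g\|^2\le b_+^2$,
\begin{equation}\label{eq-b2}
E\,b_+^2\ge s^2 .
\end{equation}

\noindent{\it Step 2: the classifier.}
Let $\bX$ be the mean of the first $n+k$ samples and $\bX'$ the mean of the last $k$. Let $\eta^2=1/n-1/(n+k)$, so that $\bX+\eta W$ is distributed as $\bX_n$. Define
\[
F(y)=\frac1\gamma\log E\Big[\exp\big(\gamma\ip{v(\bX+\eta W)}y\big)\ \Big|\ \bX\Big],\qquad y\in\R^p .
\]
Given $\bX$, this function is smooth, convex and 1-Lipschitz. Let $w$ be the weights that (\ref{eq-scaled}) associates with $F$ and $\bX'$. They do not depend on $\mu$.

Work conditionally on $\bX$. Jensen's inequality gives $E\,F(W/\sqrt k)\le\gamma/(2k)$. By (\ref{eq-scaled}) and the convexity of $F$,
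\[
\ip w\mu\ \ge\ F(\mu)-\frac\gamma{2k}+\ip{\nabla F(\mu)}{\bX'-\mu}-\frac D{\sqrt k}.
\]
Each of the last two terms has moment generating function at most $e^{t^2/(2k)}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-step2}
E\big[e^{-\lambda\ip w\mu}\mid\bX\big]\le\exp\Big\{-\lambda\Big(F(\mu)-\frac\gamma{2k}-\frac{2\lambda}k\Big)\Big\}.
\end{equation}

\noindent{\it Step 3: $F(\mu)$ is rarely small.}
Let $f(u)=\exp(\gamma\ip{v(\mu+u/\sqrt n)}\mu)$ and $\varrho^2=n/(n+k)$. The vector $U=\sqrt{n+k}\,(\bX-\mu)$ is standard normal, and $e^{\gamma F(\mu)}=f_\varrho(U)$. Apply Lemma \ref{lem-borell} with
\[
q=-\frac\lambda\gamma=-\frac1{\sqrt n},\qquad q'=\frac{k-\sqrt n}{n+k}\ge\frac k{4n}.
\]
Writing $\nu=\gamma q'$, we obtain
\begin{equation}\label{eq-step3}
E\,e^{-\lambda F(\mu)}\le e^{-\lambda a},\qquad\mbox{where }a=\frac1\nu\log E\,e^{\nu b}.
\end{equation}
Markov's inequality gives $P(b>a+y)\le e^{-\nu y}$, so $E(b-a)_+^2\le2/\nu^2$. Since $\nu\ge1/(4\delta)$, (\ref{eq-b2}) yields $s\le a_++6\delta$. As $s>6\delta$, we conclude that $a\ge s-6\delta$.

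\medskip\noindent{\it Step 4: the error.}
We have $\gamma/(2k)+2\lambda/k\le\frac52\delta\lambda$. Combining (\ref{eq-step2}) and (\ref{eq-step3}) gives
\[
E\exp\{-\lambda(\ip w\mu-x)\}\le1 .
\]
Let $h=\phi(x)/\bP(x)$. The standard bound on Mills' ratio gives $h\le1+x\le\lambda$. Since $\bP$ is log-concave, $\bP(y)\le\bP(x)e^{-h(y-x)}$ for all $y$. By Jensen's inequality,
\[
\Err(w,\mu)=E\,\bP(\ip w\mu)\le\bP(x)\Big(E\,e^{-\lambda(\ip w\mu-x)}\Big)^{h/\lambda}\le\bP(x).
\]
This holds for every $\mu\in\Theta$, and Theorem \ref{thm-formula} is proved. \qed

\noindent{\bf Proof of Corollary \ref{cor-avg}.}
We may assume $N$ is large. Take $k=\lceil N^{3/4}\rceil$ and put $\tilde R(n)=\bP(s(n))$. For $s\ge0$ and $|\xi|\le1/2$, we have $|\bP(s+\xi(1+s))-\bP(s)|\le C|\xi|$. So for $N<n\le2N$, Theorem \ref{thm-formula} gives
\[
\tilde R(n+2k)-CN^{-1/4}\le R(n)\le\tilde R(n-2k)+CN^{-1/4}.
\]
The sequence $\tilde R$ is nonincreasing with values in $[0,1/2]$. Hence the differences $\tilde R(n-2k)-\tilde R(n+2k)$ sum to at most $2k$. \qed

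\subsection{The error term is needed}\label{sec-sharp}

Fix $c\ge1$ and put $\rho=1/(10c)$. Let $N\to\infty$, $p=\lceil e^{N\rho^2/2}\rceil$, $k=\lfloor c\sqrt N\rfloor$ and $n=N-2k$. Let $\Theta=\{\rho e_1,\dots,\rho e_p\}$, where the $e_j$ are the coordinate vectors.

With $n$ samples, the probability that any useless $Z$-score exceeds $\rho\sqrt N$ tends to 0. The useful one does so with probability tending to $\bP(0.1)>0.46$. Estimate $\mu$ by $\rho e_j$ if $j$ is the only exceedance, and by 0 otherwise. Lemma \ref{lem-dual} then shows that $s(n)\ge0.67\rho$ for large $N$.

Now take $N+\lceil N^{1/4}\rceil$ samples, the uniform prior, and a fixed integer $M$. The best list of $M$ candidates for the useful feature consists of the $M$ largest $Z$-scores. The $M$ largest useless scores are $\rho\sqrt N+o_P(1)$, so the list is correct with probability tending to $1/2$. Weights with $\|w\|\le1$ have at most $M$ coordinates above $M^{-1/2}$. Their accuracy is therefore at most $\frac12\Phi(\rho)+\frac12\Phi(\rho M^{-1/2})+o(1)$. Apply Theorem \ref{thm-linear}, let $M\to\infty$, and use the concavity of $\Phi$ on $[0,\infty)$. This gives $S(N)\le\rho/2+o(1)$.

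Thus $s(n)-S(n+2k)\ge0.017/c-o(1)$, while $\sqrt n/k\to1/c$.

\section{Connection of classification with detection}\label{sec-detect}

Consider a test of $\mu=0$ with rejection region $\{Z\in A\}$ and size $\alpha\in(0,1)$, and write $z_\alpha=\bP^{-1}(\alpha)$. The simplest such test rejects when $\ip eZ>z_\alpha$ for a fixed unit vector $e$. That test comes with an obvious classifier, whose weights are $e$. Every test turns out to have the same structure.

\begin{theorem}\label{thm-test} {\bf Every Test is a $z$-Test.}
There is a random vector $v$ with $\|v\|\le1$, constructed from $A$, $Z$ and independent randomness, with the following property. For every $\theta$ there is a random variable $\xi\sim N(0,1)$ such that, almost surely,
\begin{equation}\label{eq-ztest}
Z\in A\quad\Longleftrightarrow\quad\ip v\theta+\xi>z_\alpha .
\end{equation}
Consequently, the linear rule with weights $w=v\,1_{\{Z\in A\}}$ obeys, for every $\mu$ and $t$,
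\begin{equation}\label{eq-testerr}
\Err(w,\mu)\le\tfrac12P_\mu(Z\notin A)+P_\mu(Z\in A)\,\bP\Big(\frac{z_\alpha-t}{\sqrt n}\Big)+\bP(t).
\end{equation}
\end{theorem}

So rejection at level $\alpha$ certifies a separation of about $2z_\alpha/\sqrt n$, with no held-out data. The fixed-direction test, at $\theta=z_\alpha e$, shows that no more can be promised. The variable $\xi$ need not be independent of $v$. Randomized tests are covered by appending to $Z$ a coordinate of pure noise, and deleting that coordinate from $v$ afterwards.

\medskip\noindent{\bf Proof.}
Let $B_t$ be the path of Section \ref{sec-path}. For $t<1$ put
\[
h(t,x)=P(x+\sqrt{1-t}\,W\in A),\qquad G=\Phi^{-1}(h).
\]
The function $h$ is smooth, takes values in $(0,1)$, and solves $\partial_th+\frac12\Delta h=0$. Hence $\partial_tG+\frac12\Delta G=\frac12G\|\nabla G\|^2$. Define
\[
Q_t=\int_0^t\|\nabla G(t',B_{t'})\|^2dt',\quad u_t=e^{-Q_t/2}\nabla G(t,B_t),\quad M_t=e^{-Q_t/2}G(t,B_t).
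\]
By It\^o's formula,
\[
M_0=-z_\alpha,\qquad dM_t=\ip{u_t}{dB_t},\qquad\int_0^t\|u_{t'}\|^2dt'=1-e^{-Q_t}.
\]

Suppose first that $\theta=0$. Then $M$ is an $L^2$-bounded martingale, so it has a finite limit $M_1$. By martingale convergence, $h(t,B_t)\to1_{\{Z\in A\}}$. Thus $G(t,B_t)$ tends to $+\infty$ if $Z\in A$ and to $-\infty$ otherwise. As $M_1$ is finite, $Q_t\to\infty$, and so
\begin{equation}\label{eq-unit}
\int_0^1\|u_t\|^2dt=1\quad\mbox{almost surely.}
\end{equation}
A Brownian stochastic integral whose total quadratic variation is identically 1 is standard normal. Hence $M_1\ne0$ almost surely. Since $M_t$ has the sign of $G(t,B_t)$, we have $M_1>0$ exactly when $Z\in A$.

The laws of the path under different $\theta$ are equivalent, so this last statement and (\ref{eq-unit}) hold for every $\theta$. Put $v=\int_0^1u_t\,dt$ and $\xi=\int_0^1\ip{u_t}{dW_t}$. By (\ref{eq-unit}), $\|v\|\le1$ and $\xi\sim N(0,1)$. Since $M_1=-z_\alpha+\ip v\theta+\xi$, we obtain (\ref{eq-ztest}).

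Finally, the event that $Z\in A$ and $\ip v\theta\le z_\alpha-t$ forces $\xi>t$. This gives (\ref{eq-testerr}). \qed

To compare phase diagrams, consider a sequence of problems with $n\to\infty$. In each, let $\Pi$ be a collection of priors on $\mu$, and judge error and power by their worst case over $\Pi$. Point masses give the minimax problem, and a single prior gives a random-effects model.

\begin{definition} {\bf Success and Failure.}
Classification {\em succeeds} at $n$ if some classifiers have error tending to 0. It {\em fails} if all classifiers have error at least $1/2-o(1)$.

Detection {\em succeeds} at $n$ if some tests of size $\alpha$, with $n^{-1}\log(1/\alpha)\to\infty$, have power tending to 1. It {\em fails} if, for every $c>0$, all tests of size at most $e^{-cn}$ have power tending to 0.
\end{definition}

\begin{theorem}\label{thm-phase} {\bf One Phase Diagram.}
\begin{enumerate}
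\item If detection succeeds at $n$, so does classification. If classification succeeds at $n$, detection succeeds at some $n'\sim n$.
\item If classification fails at $n$, so does detection. If detection fails at $\lfloor(1+\delta)n\rfloor$ for some $\delta>0$, classification fails at $n$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.}
Take $t=z_\alpha/2$ in (\ref{eq-testerr}), and recall that $z_\alpha^2\sim2\log(1/\alpha)$. If detection succeeds, the right side tends to 0. If detection does not fail, the right side stays below a constant less than $1/2$ along a subsequence. This proves the first statement in each part.

For the converses, start from a classifier and linearize it by Theorem \ref{thm-linear}, with $k=\lceil\sqrt n\rceil$. Let $b=\ip w\mu$. Take $m$ further samples with mean $\bX'$, and reject when $\ip w{\bX'}>y$, for some $y>0$. This test has
\[
\mbox{size}\le e^{-my^2/2},\qquad\mbox{power}\ge P(b\ge2y)\,\Phi(y\sqrt m).
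\]

If classification succeeds, then $E\bP(b)\to0$ uniformly over $\Pi$. Hence $P(b\ge2y)\to1$ for some $y\to\infty$. The choice $m=\lceil n/y\rceil$ makes detection succeed.

If classification does not fail, then $E\Phi(b)\ge1/2+c$ along a subsequence, for some $c>0$. Since $\Phi(c)\le1/2+c/2$, this implies $P(b\ge c)\ge c$. Take $y=c/2$ and $m=\lfloor(1+\delta)n\rfloor-n-k$. The test has size exponentially small in $n$ and power at least $c/2$, so detection does not fail. \qed

\section{Rare and weak features}\label{sec-RW}

Fix $0<\beta<1$ and $r>0$. Put $\eps=p^{-\beta}$ and $\tau=\sqrt{2r\log p}$, and let $p\to\infty$. Let $\theta_1$ equal $\tau$ with probability $\eps$ and 0 otherwise. The information carried by one feature is
\[
J(\eps,\tau)=E\big(E[\theta_1\mid\theta_1+W]\big)^2=\tau^2\int\frac{(\eps\phi(z-\tau))^2}{(1-\eps)\phi(z)+\eps\phi(z-\tau)}\,dz .
\]

\subsection{The exact error}

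Donoho and Jin \cite{DJ09} worked with a proxy for the error of threshold rules. Theorem \ref{thm-formula} gives the actual error of the best rule.

\begin{corollary}\label{cor-RW}
Let $\Theta$ consist of the vectors with at least $\eps p$ nonzero coordinates, each of which is at least $\tau/\sqrt n$. If $n/\log^2p\to\infty$, then
\[
R(n)=\bP\Big((1+o(1))\sqrt{p\,J(\eps,\tau)/n}+o(1)\Big).
\]
\end{corollary}

\noindent{\bf Proof.}
With $\ell$ the logistic function, $J=\eps\tau^2E\,\ell(\tau W+\tau^2/2+\log\frac\eps{1-\eps})$. The derivative of this expectation in $\tau^2$ is $E[\ell(1-\ell)^2]$, which lies between 0 and $E\ell$. Also $0\le\ell'\le\ell$. So $J$ changes by a factor $1+o(1)$ if $\tau^2$ changes by $o(1)$, or if $\eps$ changes by a factor $1+o(1)$.

Let $g(z)=E[\theta_1\mid\theta_1+W=z]$, an increasing function with values in $[0,\tau]$. The one-coordinate gain $H(a)=E[2a\,g(a+W)-g(a+W)^2]$ is negative at 0, and is positive and increasing on $[\tau,\infty)$. Applying $g$ to each coordinate and using Lemma \ref{lem-dual},
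\[
n\,s(n)^2\ge p\,[\eps H(\tau)+(1-\eps)H(0)]=pJ(\eps,\tau).
\]

For the reverse bound, let the $\theta_j$ be independent and equal to $\tau$ with probability $\eps'=\eps(1+1/\log p)$, and 0 otherwise. Condition on there being at least $\eps p$ nonzeros. Revealing $\theta_{-j}$, the coordinates other than $\theta_j$, can only increase the second moment of the posterior mean of $\theta_j$. Given $\theta_{-j}$, either $\theta_j$ has its original two-point law or it is forced to equal $\tau$. The latter requires exactly $\lceil\eps p\rceil$ nonzeros, an event whose probability decays faster than any power of $p$. Hence $n\,s(n)^2\le pJ(\eps',\tau)+o(1)$.

Choose $\sqrt n\ll k\ll n/\log p$. Replacing $n$ by $n\pm2k$, with $\Theta$ fixed, changes $\tau^2$ by $o(1)$. Theorem \ref{thm-formula} now gives the result. \qed

\subsection{Phase diagram under dense dependence}\label{sec-dense}

Now let $\Sigma=\Omega^{-1}$, where $\Omega$ is known and has unit diagonal. Thus $Z\sim N(\theta,\Omega^{-1})$. Let the $\theta_j$ be independent copies of $\theta_1$, and average all errors over $\theta$.

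Fan, Jin and Yao \cite{FJY} found the phase diagram when each row of $\Omega$ has $p^{o(1)}$ nonzero entries. Huang, Jin and Yao \cite[Section 2.4]{HJY} asked which procedures are optimal when the rows have polynomially many nonzeros, noting that this was open even for known $\Omega$. We need no sparsity, only that the operator norm $L=\|\Omega\|$ be $p^{o(1)}$. The matrices of \cite{FJY} satisfy this condition.

Let $\eta_t(z)=\sgn(z)(|z|-t)_+$, applied coordinatewise, and let $m_t(a)=E\,\eta_t(a+W)^2$. For $y\in\R^p$ and integers $0\le t\le\lceil\sqrt{2\log p}\,\rceil$, put
\[
HC_t(y)=\|\eta_t(y)\|-\sqrt{p\,m_t(0)}=\frac{\|\eta_t(y)\|^2-p\,m_t(0)}{\|\eta_t(y)\|+\sqrt{p\,m_t(0)}} .
\]
This is a Lipschitz form of the HC objective. If $\eta_t^2$ were replaced by the indicator of an exceedance, the ratio would be the excess count divided by about the square root of the count.

\begin{definition} {\bf Averaged HC Thresholding.}
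For $i=1,\dots,p$, draw $u_i$ uniformly from $[0,1]$ and a standard normal vector $W^{(i)}$, all independently. Put
\[
y_i=u_i\,\Omega Z+\sqrt{1-u_i^2}\;\Omega^{1/2}W^{(i)} .
\]
Let $t_i$ maximize $HC_t(y_i)$, and let $d_i=\eta_{t_i}(y_i)/\|\eta_{t_i}(y_i)\|$, with $0/0=0$. Predict $\sgn\ip{\sum_id_i}{\Omega X}$.
\end{definition}

This rule has no tuning parameter and runs in polynomial time. Its behavior is governed by the exponent
\[
\kappa=1+\min_{0\le u\le1}(1+u)(ru-\beta)=\begin{cases}1-2\beta+2r,&r\le\beta/3,\\ 1-(\beta+r)^2/(4r),&\beta/3\le r\le\beta,\\ 1-\beta,&r\ge\beta.\end{cases}
\]
The three cases correspond to Regions I, II and III of \cite{DJ09}.

\begin{theorem}\label{thm-dense}
Suppose $\|\Omega\|=p^{o(1)}$, $n\to\infty$ and $\log n/\log p\to\vartheta\in[0,1)$. If $\kappa>\vartheta$, the error of averaged HC thresholding tends to 0. If $\kappa<\vartheta$, every classifier has error at least $1/2-o(1)$.
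\end{theorem}

For $(1-\vartheta)/2<\beta<1-\vartheta$, the condition $\kappa>\vartheta$ is equivalent to $r>(1-\vartheta)\rho^*(\beta/(1-\vartheta))$. So the boundary is the same as for independent features.

\medskip\noindent{\bf Proof.}
We apply the earlier results to the whitened data, in which the contrast is $\Omega^{1/2}\mu$.

\medskip\noindent{\it Failure.}
Given $\theta_{-j}$, the likelihood for $\theta_j$ is that of one $N(\theta_j,1)$ observation, because $\Omega_{jj}=1$. Hence
\[
n\,s_\pi(n)^2\le L\sum_jE\big(E[\theta_j\mid Z,\theta_{-j}]\big)^2=L\,p\,J(\eps,\tau).
\]
For $\eps\le1/2$ and $0\le u\le1$, the denominator in $J$ is at least $\frac12\phi(z)^u(\eps\phi(z-\tau))^{1-u}$. Thus $J\le2\tau^2\eps^{1+u}e^{u(1+u)\tau^2/2}$, and optimizing $u$ gives $pJ\le2\tau^2p^\kappa$. Take $k=\lceil\sqrt n\rceil$. Replacing $n$ by $n+2k$ changes $r$ by $o(1)$, so $s_\pi(n+2k)^2\le p^{\kappa-\vartheta+o(1)}\to0$. Now apply Lemma \ref{lem-lower}.

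\medskip\noindent{\it Success.}
Let $T(z)=L^{-1/2}\max_tHC_t(\Omega^{1/2}z)$, to be evaluated at $z=\Omega^{1/2}Z$. Each term in the maximum is 1-Lipschitz after the scaling, and so is $T$. The vector $\Omega Z\sim N(\Omega\theta,\Omega)$ has unit variances. When $\theta=0$, each term has mean at most 0 and variance at most 1. Hence $E\,T(W)=O(\sqrt{\log p})$ from above.

Next we bound the mean of $T$ given $\theta$. For each $j$, the quantity $(\Omega\theta)_j-\theta_j$ is independent of $\theta_j$. Therefore
\[
E\sum_j1_{\{\theta_j=\tau\}}\big((\Omega\theta)_j-\theta_j\big)^2=\eps\,E\|(\Omega-I)\theta\|^2\le p\eps\cdot L^2\eps\tau^2=o(p\eps).
\]
So with probability tending to 1, at least $p\eps/2$ coordinates of $\Omega\theta$ exceed $\tau-1$. Fix such a $\theta$. The function $m_t$ is even and convex, so $E_\theta\|\eta_t(\Omega Z)\|^2\ge A_t+B_t$, where
\[
A_t=p\,m_t(0),\qquad B_t=\tfrac12p\eps\,[m_t(\tau-1)-m_t(0)].
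\]
Since $\|\eta_t(\Omega Z)\|$ has variance at most $L$,
\begin{equation}\label{eq-ET}
E_\theta T\ge L^{-1/2}\big(\sqrt{A_t+B_t}-\sqrt{A_t}\big)-1 .
\end{equation}

Take $q=4r$, $(\beta+r)^2/(4r)$ or $\beta$ in the three cases defining $\kappa$. As $\kappa>0$, we have $q<1$ in each case. Let $t$ be the integer nearest to $\sqrt{2q\log p}$. Mills' ratio gives
\[
A_t=p^{1-q+o(1)},\qquad B_t=p^{1-\beta-(\sqrt q-\sqrt r)_+^2+o(1)} .
\]
In each case $\min(B_t^2/A_t,B_t)=p^{\kappa+o(1)}$, so (\ref{eq-ET}) gives $E_\theta T\ge p^{\kappa/2-o(1)}$.

By Lemma \ref{lem-lip}, $\ip{w_T}{\Omega^{1/2}\theta}$ has mean at least $p^{\kappa/2-o(1)}$ and variance at most 4. The whitened weights of our classifier are $w=L^{-1/2}\Omega^{1/2}p^{-1}\sum_id_i$. Given $Z$, this is an average of $p$ independent gradients of $T$, each of norm at most 1 and with mean $w_T$. So $\ip{w-w_T}{\Omega^{1/2}\theta}$ has mean 0 and variance at most $\theta'\Omega\theta/p\le L\tau^2=p^{o(1)}$. With probability tending to 1, the separation is therefore at least $p^{(\kappa-\vartheta)/2-o(1)}$, which tends to infinity. \qed

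The proof also accounts for the coincidence noticed in \cite{DJ09}. By Gaussian concentration, $T$ detects the signal at level $\exp(-p^{\kappa-o(1)})$ whenever $\kappa>0$. When $n=p^{o(1)}$, the exponentially small level in Theorem \ref{thm-phase} thus costs nothing, and the ordinary detection boundary reappears.

\section{Discussion and conclusions}\label{sec-disc}

\subsection{Beyond the present model}

The assumption that the classes are centered at the origin is harmless. With an unknown center and a balanced training set, one subtracts the overall training mean from $X$. That mean is independent of $Z$, and subtracting it multiplies the test variance by $1+1/n$.

The assumption of known covariance is used in an essential way, since our constructions add noise of the same shape as the noise in the data. We do not have a corresponding formula for arbitrary sets of pairs $(\mu,\Sigma)$.

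Theorems \ref{thm-formula} and \ref{thm-test} make no claim about computation. Lemma \ref{lem-lip} does: if a Lipschitz test statistic has a computable gradient, its weights can be approximated by simulation, as in Section \ref{sec-dense}.

\subsection{Other work on high-dimensional classification}

Exact errors for particular rules go back to Deev and Raudys; see the survey \cite{RY}. Sharp boundaries for sparse contrasts are in \cite{DJ09,Jin09,IPT,FJY}, and Moryoussef and Kipnis \cite{MK} recently treated many classes. Cai and Zhang \cite{CZ} obtained minimax rates for sparse discriminant vectors with unknown covariance. The use of posterior means as weights was proposed in empirical Bayes form by Greenshtein and Park \cite{GP09} and by Dicker and Zhao \cite{DZ}.

The closest general theory is that of likelihood-free testing, in which a batch of test vectors shares one label. Gerber and Polyanskiy \cite{GP} found the sample complexity, up to constants, for Sobolev ellipsoids and several non-Gaussian classes. Jia and Polyanskiy \cite{JP} treated $\ell_q$ bodies. We know of no earlier result giving the exact error for an arbitrary set of contrasts.

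Turning a classifier into a test by validating it on fresh data is standard; see \cite{GHP}. In the other direction, Kothari and Livni \cite{KL} derive agnostic learners from refutation algorithms, with polynomial losses. For a fixed prior, the identity of Guo, Shamai and Verd\'u \cite{GSV} shows that $s_\pi(n)^2/2$ is the derivative in $n$ of the relative entropy from pure noise. That is an averaged counterpart of Theorem \ref{thm-phase}, whereas Theorem \ref{thm-test} holds at every $\mu$ and loses no constant.

\subsection{Origin of the tools}

The link between Fisher information and minimax estimation is due to Brown \cite{Brown} and Bickel \cite{Bickel}, and Lemma \ref{lem-dual} is a minimax theorem of that familiar kind. Lemma \ref{lem-lip} is the Clark--Ocone formula read under a shifted mean. The field $w_T$ is the one used in Stein's method \cite{NP}. The Lipschitz property of $F$ in Section \ref{sec-lin} appears in Bakry and Ledoux \cite{BL} and underlies randomized smoothing \cite{CRK}.

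Exponential weighting of candidates is a standard aggregation device \cite{Catoni}. Liu, van Handel and Verd\'u \cite{LHV} used reverse hypercontractivity to turn weak converses into strong ones, and Step 3 above borrows their idea. Nagda and Wein \cite{NW} use Gaussian smoothing to strengthen weak tests. The process $\Phi^{-1}(h(t,B_t))$ and its comparison with a half-space come from Eldan's work on noise stability \cite{Eldan}. Thresholding $\Omega Z$ is the innovated transform of \cite{HJ,FJY}.

\end{document}
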